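\documentclass[12pt,leqno,fleqn]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}

\newtheoremstyle{conv}{}{}{\upshape}{}{\itshape}{}{ }{}
\newtheoremstyle{note}{}{}{\itshape}{}{\itshape}{}{ }{}

\makeatletter
\def\thmhead#1#2#3{%
	\thmnumber{\textup{\mdseries(#2)}}%
	\thmname{\@ifnotempty{#2}{~}#1}%
	\thmnote{ {\the\thm@notefont(#3)}}}
\makeatother

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{note}
\newtheorem{note}[equation]{}
\theoremstyle{conv}
\newtheorem{conv}[equation]{}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the convexity theorem for descendents in $Q$-polynomial distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{descendent} of a $Q$-polynomial distance-regular graph of diameter $d$ is a set of vertices whose width $w$ and dual width add up to $d$.
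Tanaka proved that a descendent with $1<w<d$ is convex if and only if the graph has classical parameters, and that these parameters then pass to the descendent.
His proof rests on the classification of Leonard systems and of the balanced bilinear forms between them.
We give a short, self-contained proof with no division into cases.
The pairs of consecutive dual eigenvalues are $d$ points on a conic.
A count of edges shows that convexity puts three of these points on a line, and the graph has classical parameters exactly when all of them are on a line.
\end{abstract}

\section{Introduction}

The \emph{width} $w$ and the \emph{dual width} $w^*$ of a set $Y$ of vertices in a $Q$-polynomial distance-regular graph $\Gamma$ were defined by Brouwer, Godsil, Koolen and Martin \cite{BGKM}, who proved that $w+w^*$ is at least the diameter $d$.
The sets attaining this bound are called \emph{descendents} \cite{Tanaka2011}.
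The faces of a hypercube are examples; see \cite{DKT} for a survey.
The main results of Tanaka \cite[Theorems (6.3), (6.4)]{Tanaka2011} state that a descendent with $1<w<d$ is convex if and only if $\Gamma$ has classical parameters $(d,q,\alpha,\beta)$ with the standard $Q$-polynomial ordering, and that the induced subgraph $\Gamma_Y$ then has classical parameters $(w,q,\alpha,\beta)$, with a converse for $w\geqslant 3$.

The only earlier proof we know is the original one.
It starts from the theorem of \cite{BGKM} that $Y$ carries a $Q$-polynomial association scheme.
Building on work of Hosoya and Suzuki \cite{HS}, it relates the Leonard systems of $\Gamma$ and $\Gamma_Y$ by a balanced bilinear form.
It then invokes the list of the seven families of parameter arrays \cite{Terwilliger2005} and the classification of balanced forms \cite{Tanaka2009}, and compares the intersection numbers of the two graphs family by family.

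The proof given here needs none of these results.
Let $t_0,t_1,\dots,t_d$ be the dual eigenvalues of $\Gamma$, and consider the points $P_i=(t_{i-1},t_i)$ $(1\leqslant i\leqslant d)$ in the plane.
Two facts about these points are known: they lie on a conic, and they are collinear precisely when $\Gamma$ has classical parameters with the standard ordering.
The new step is a formula, obtained by summing two Laplacians over a ball, which expresses $c_i(\Gamma_Y)/c_i(\Gamma)$ as a nonconstant affine function of the slope of the chord $P_iP_d$.
Thus $c_2(\Gamma_Y)=c_2(\Gamma)$ if and only if $P_1,P_2,P_d$ are collinear.
A line through three points of a conic is contained in the conic, and the theorem follows quickly.

In \S\ref{sec: graphs} we fix notation and record two standard consequences of the $Q$-polynomial property.
\S\ref{sec: dual eigenvalues} treats the points $P_i$.
We include proofs of the known facts in these two sections, so that the entire argument is on the page.
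\S\ref{sec: descendents} derives the formula (Proposition \eqref{formula}), and \S\ref{sec: convexity} deduces the two main results (Theorems \eqref{main} and \eqref{inheritance}).

\section{$Q$-polynomial distance-regular graphs}\label{sec: graphs}

General references for this section are \cite{BI,BCN}.
Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance $\partial$, diameter $d\geqslant 3$ and intersection numbers $b_i,c_i$, where $b_d=c_0=0$ and $c_1=1$.
Write $\Gamma_i(x)$ for the sphere of radius $i$ about $x$, and set $\Gamma(x)=\Gamma_1(x)$, $k_i=|\Gamma_i(x)|$.
The distance matrices $A_0,\dots,A_d$ span the real Bose--Mesner algebra.
Its primitive idempotents are $E_0=|X|^{-1}J,E_1,\dots,E_d$, and $A:=A_1=\sum_j\theta_jE_j$.
We put $E_{-1}=E_{d+1}=0$ and denote entrywise products by $\circ$.

\begin{conv}\label{convention}
Throughout, $\Gamma$ is $Q$-\emph{polynomial} with respect to the ordering $\{E_j\}_{j=0}^d$.
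That is, $E_1\circ E_j\in\langle E_{j-1},E_j,E_{j+1}\rangle$ for all $j$, and $E_l$ occurs in $E_1\circ E_j$ with nonzero coefficient whenever $|l-j|=1$ and $0\leqslant l\leqslant d$.
\end{conv}

The \emph{dual eigenvalues} $t_i$ (often written $\theta_i^*$) are defined by $|X|E_1=\sum_it_iA_i$.
By \eqref{convention}, $\langle E_0,\dots,E_j\rangle$ consists of the matrices $\sum_ig(t_i)A_i$ with $g$ a polynomial of degree at most $j$.
Taking $j=d$ shows that the $t_i$ are distinct.
The largest is $t_0$, because $E_1$ is positive semidefinite with constant diagonal.

We regard vectors in $\mathbb{R}^X$ as functions on $X$, and write $\hat{x}$ and $\hat{Y}$ for the characteristic vectors of a vertex $x$ and a subset $Y$.
Set
\begin{equation*}
	V_j=E_0\mathbb{R}^X+\dots+E_j\mathbb{R}^X, \qquad h_x=|X|E_1\hat{x}, \qquad L=b_0I-A.
\end{equation*}
Thus $h_x(z)=t_{\partial(x,z)}$, and $(Lu)(y)=\sum_{z\in\Gamma(y)}(u(y)-u(z))$.
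For a polynomial $g$, let $g(h_x)$ be the function $z\mapsto g(t_{\partial(x,z)})$.
Then
\begin{equation}\label{radial}
	\{g(h_x):\deg g\leqslant j\}=\langle E_0\hat{x},\dots,E_j\hat{x}\rangle\subseteq V_j \quad (0\leqslant j\leqslant d),
\end{equation}
and this space is invariant under $L$.

\begin{note}\label{sphere sums}
For $u\in V_j$ and $x\in X$, there is a polynomial $g$ of degree at most $j$ such that $\sum_{z\in\Gamma_i(x)}u(z)=k_ig(t_i)$ for $0\leqslant i\leqslant d$.
\end{note}

\begin{proof}
Averaging over the spheres about $x$ is the orthogonal projection onto the span of the $A_i\hat{x}$.
This span has the orthogonal basis $E_0\hat{x},\dots,E_d\hat{x}$, and $u$ is orthogonal to $E_l\hat{x}$ for $l>j$.
So the projection of $u$ belongs to the space \eqref{radial}.
\end{proof}

\begin{note}[{cf.~\cite[p.~126]{BI}}]\label{products}
If $v\in E_j\mathbb{R}^X$ then $h_x\circ v\in(E_{j-1}+E_j+E_{j+1})\mathbb{R}^X$.
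\end{note}

\begin{proof}
Take orthonormal bases $\{u_a\}$ of $E_1\mathbb{R}^X$ and $\{v_b\}$ of $E_j\mathbb{R}^X$.
Since $E_1\circ E_j=\sum_{a,b}(u_a\circ v_b)(u_a\circ v_b)^{\mathsf{T}}$, the vectors $u_a\circ v_b$ span the column space of $E_1\circ E_j$.
Now use \eqref{convention}.
\end{proof}

For $q\ne 0$ and $i\in\mathbb{Z}$, let $[i]=(q^i-1)/(q-1)$, read as $i$ when $q=1$.
Note that $[j]-[i]=q^i[j-i]$.
The graph $\Gamma$ has \emph{classical parameters} $(d,q,\alpha,\beta)$ \cite[p.~193]{BCN} if
\begin{equation}\label{classical}
	b_i=([d]-[i])(\beta-\alpha[i]), \qquad c_i=[i](1+\alpha[i-1]) \quad (0\leqslant i\leqslant d).
\end{equation}
The $Q$-polynomial ordering is \emph{standard} for these parameters if, for some $\xi\ne 0$ and $\zeta$,
\begin{equation}\label{standard}
	t_i=\xi[d-i]+\zeta \quad (0\leqslant i\leqslant d).
\end{equation}

Let $Y$ be a nonempty subset of $X$, and let $\Gamma_Y$ be the subgraph induced on it.
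The \emph{width} $w$ of $Y$ is the largest value of $\partial$ on $Y\times Y$.
Its \emph{dual width} $w^*$ is the largest $j$ with $E_j\hat{Y}\ne 0$, so that $\hat{Y}\in V_{w^*}$.
We call $Y$ a \emph{descendent} if $w+w^*=d$, and \emph{convex} if it contains every shortest path of $\Gamma$ between two of its vertices.

\section{The dual eigenvalues}\label{sec: dual eigenvalues}

For $1\leqslant i\leqslant d$, set
\begin{equation*}
	P_i=(t_{i-1},t_i), \qquad \delta_i=t_{i-1}-t_i\ne 0.
\end{equation*}
The coordinates in the plane will be called $(s,t)$.
Since $P_{i-1}-P_i=(\delta_{i-1},\delta_i)$, the points $P_1,\dots,P_d$ lie on a line $s=qt+r$ if and only if $\delta_{i-1}=q\delta_i$ for $2\leqslant i\leqslant d$, and this is equivalent to \eqref{standard}.

The following recurrence is due to Leonard \cite{Leonard}, and its quadratic form is found in \cite[\S 8]{Terwilliger2001}; see \cite{LMMST} for a recent application to spherical designs.
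The proof is extracted from Terwilliger's derivation of the tridiagonal relations \cite{Terwilliger1993,Terwilliger2001}.

\begin{note}\label{conic}
There are real numbers $\kappa,\gamma,\varrho$ such that $\delta_{i-1}+\delta_{i+1}=\kappa\delta_i$ for $2\leqslant i\leqslant d-1$, and such that the symmetric polynomial
\begin{equation*}
	K(s,t)=s^2-\kappa st+t^2-\gamma(s+t)-\varrho
\end{equation*}
vanishes at $P_1,\dots,P_d$.
\end{note}

\begin{proof}
Fix $x\in X$ and let $A^*=\mathrm{diag}(h_x)$.
Choose $\mu_0,\dots,\mu_d$ with $\mu_{j-1}-\mu_j=\theta_{j-1}\theta_j(\theta_{j-1}-\theta_j)$ $(1\leqslant j\leqslant d)$, and write $M=\sum_j\mu_jE_j=\sum_lm_lA_l$.
Then
\begin{equation*}
	MA^*-A^*M=A^2A^*A-AA^*A^2.
\end{equation*}
To check this, multiply by $E_l$ on the left and $E_j$ on the right, and note that $E_lA^*E_j=0$ for $|l-j|>1$ by \eqref{products}.
Given $2\leqslant i\leqslant d-1$, pick $y\in\Gamma_{i-2}(x)$ and $z\in\Gamma_{i+1}(x)$ with $\partial(y,z)=3$.
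Each of the $c_2c_3$ paths of length three from $y$ to $z$ passes through $\Gamma_{i-1}(x)$ and then $\Gamma_i(x)$.
So the $(y,z)$-entries give $m_3(t_{i+1}-t_{i-2})=c_2c_3(t_i-t_{i-1})$.
Hence $m_3\ne 0$, and the recurrence holds with $\kappa=c_2c_3/m_3-1$.

The recurrence says that $\gamma:=t_{i-1}-\kappa t_i+t_{i+1}$ is the same for $1\leqslant i\leqslant d-1$.
Therefore $K(P_i)-K(P_{i+1})=(t_{i-1}-t_{i+1})(t_{i-1}-\kappa t_i+t_{i+1}-\gamma)=0$, and it remains to choose $\varrho$ so that $K(P_1)=0$.
\end{proof}

\begin{note}\label{three points}
If $P_1,P_2,P_n$ are collinear for some $n$ with $3\leqslant n\leqslant d$, then $P_1,\dots,P_d$ are collinear.
\end{note}

\begin{proof}
The line through $P_1,P_2$ is $s=qt+r$, where $q=\delta_1/\delta_2\ne 0$.
The polynomial $K(qt+r,t)$ has degree at most two and vanishes at $t_1,t_2,t_n$, so it is zero.
Its coefficient of $t^2$ gives $\kappa=q+q^{-1}$.
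By the recurrence, $\delta_{i-1}=q\delta_i$ now implies $\delta_i=q\delta_{i+1}$, and the claim follows by induction.
\end{proof}

The next result is also known; see \cite[Theorem 8.4.1]{BCN} and \cite{Terwilliger1995}.

\begin{prop}\label{line}
The points $P_1,\dots,P_d$ lie on a line $s=qt+r$ if and only if $\Gamma$ has classical parameters $(d,q,\alpha,\beta)$, for some $\alpha,\beta$, with the standard ordering.
\end{prop}

\begin{proof}
We only have to derive \eqref{classical} from \eqref{standard}.
Here $q\ne 0,-1$, since the $t_i$ are distinct.
Put $\tau_i=[d-i]$, so that $\tau_{i-1}-\tau_i=q^{d-i}$ and $\tau_{i+1}=(\tau_i-1)/q$.
Apply $L$ to the two functions that take the values $\tau_i$ and $\tau_i^2$ on $\Gamma_i(x)$.
As $L$ preserves the spaces \eqref{radial}, the resulting values
\begin{equation*}
	q^{d-i-1}(b_i-qc_i), \qquad q^{d-i-1}\bigl(b_i(\tau_i+\tau_{i+1})-qc_i(\tau_{i-1}+\tau_i)\bigr) \quad (0\leqslant i\leqslant d)
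\end{equation*}
are polynomials in $\tau_i$ of degree at most one and two, respectively.
Multiplying the first by $\tau_i+\tau_{i+1}$ and subtracting the second, we find that $q^{2d-2i-1}(1+q)c_i$ is a polynomial in $\tau_i$ of degree at most two.
Now $q^i=1+(q-1)[i]$ and $q^i\tau_i=[d]-[i]$.
Hence $b_i-qc_i$ and $c_i$ are polynomials in $[i]$ of degree at most one and two, respectively.

From $c_0=0$, $c_1=1$ and $[i]-1=q[i-1]$ we get $c_i=[i](1+\alpha[i-1])$ for some $\alpha$.
Then $b_i$ is a polynomial in $[i]$ with quadratic term $\alpha[i]^2$.
It vanishes for $i=d$, so $b_i=([d]-[i])(\beta-\alpha[i])$ for some $\beta$.
\end{proof}

\section{Counting edges in a descendent}\label{sec: descendents}

\begin{conv}\label{descendent}
From now on, $Y$ is a descendent of $\Gamma$ with width $w$ and dual width $w^*=d-w$, where $0<w<d$.
We put
\begin{equation*}
	f(t)=\prod_{j=w+1}^d(t-t_j), \qquad p(t)=(t-t_w)f(t), \qquad k_i'=k_i\frac{f(t_i)}{f(t_0)} \quad (0\leqslant i\leqslant d).
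\end{equation*}
\end{conv}

We begin with a polynomial argument of the kind used in \cite{BGKM}.
That the parameters of $Y$ depend only on $w$ and those of $\Gamma$ was observed in \cite{Tanaka2006}.

\begin{note}\label{valencies}
For every $x\in Y$ we have $|Y\cap\Gamma_i(x)|=k_i'$ $(0\leqslant i\leqslant d)$.
In particular, $k_i'>0$ for $i\leqslant w$.
\end{note}

\begin{proof}
By \eqref{sphere sums}, $|Y\cap\Gamma_i(x)|=k_ig(t_i)$ with $\deg g\leqslant w^*$.
Since $g$ vanishes at the $w^*$ points $t_{w+1},\dots,t_d$ and $g(t_0)=1$, we have $g=f/f(t_0)$.
\end{proof}

Let $\bar{t}=|Y|^{-1}\sum_ik_i't_i$.
Then $\bar{t}<t_0$, because $t_0$ is the largest dual eigenvalue and $k_1'>0$.
Set $\omega_i=k_i'(t_i-\bar{t})/(t_0-\bar{t})$.
One degree higher, the same argument gives:

\begin{note}\label{rigidity}
Let $x\in X$.
Suppose $u\in V_{w^*+1}$ has sum zero and vanishes at all vertices at distance greater than $w$ from $x$.
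Then $\sum_{z\in\Gamma_i(x)}u(z)=\omega_iu(x)$ for $0\leqslant i\leqslant d$.
\end{note}

\begin{proof}
The polynomial in \eqref{sphere sums} is divisible by $f$, so these sums equal $k_i'g(t_i)$ with $\deg g\leqslant 1$.
The case $i=0$ gives $g(t_0)=u(x)$, and adding over all $i$ gives $|Y|\,g(\bar{t})=0$.
These two values determine $g$.
\end{proof}

We shall apply \eqref{rigidity} to two functions.
The first yields an eigenvector of $\Gamma_Y$, as does the theory in \cite{BGKM,HS}.

\begin{note}\label{eigenvector}
Let $\lambda=k_1'-\omega_1$.
For all $x,y\in Y$ we have
\begin{equation*}
	\sum_{z\in Y\cap\Gamma(y)}\bigl(h_x(y)-h_x(z)\bigr)=\lambda\bigl(h_x(y)-\bar{t}\,\bigr).
\end{equation*}
\end{note}

\begin{proof}
The function $u=h_x\circ\hat{Y}-\bar{t}\,\hat{Y}$ lies in $V_{w^*+1}$ by \eqref{products}, and has sum zero by \eqref{valencies}.
It vanishes off $Y$, so \eqref{rigidity} applies with center $y$.
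Hence the left-hand side equals $k_1'u(y)-\sum_{z\in\Gamma(y)}u(z)=(k_1'-\omega_1)u(y)$.
\end{proof}

Fix $x\in Y$.
For $1\leqslant i\leqslant w$, let $\bar{c}_i$ be the average of $|Y\cap\Gamma_{i-1}(x)\cap\Gamma(y)|$ over $y\in Y\cap\Gamma_i(x)$.
Thus $\bar{c}_1=1$, and exactly $k_i'\bar{c}_i$ edges join $Y\cap\Gamma_{i-1}(x)$ to $Y\cap\Gamma_i(x)$.
Define the polynomial
\begin{equation*}
	D(s,t)=\frac{p(s)-p(t)}{s-t},
\end{equation*}
which has total degree $w^*$.

\begin{note}\label{edge count}
There is a constant $C$ such that $\bar{c}_i/c_i=C\,D(P_i)/f(t_i)$ for $1\leqslant i\leqslant w$.
\end{note}

\begin{proof}
Let $B$ be the ball of radius $i-1$ about $x$, and let $\Omega_i=\omega_0+\dots+\omega_{i-1}$.
Sum \eqref{eigenvector} over $y\in Y\cap B$.
The two contributions of an edge inside $B$ cancel, and what remains is
\begin{equation*}
	k_i'\bar{c}_i\,(t_{i-1}-t_i)=\lambda(t_0-\bar{t})\,\Omega_i.
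\end{equation*}
Next let $v=L\,p(h_x)$.
This function has sum zero, and lies in $V_{w^*+1}$ by \eqref{radial}.
It vanishes at distance greater than $w$ from $x$, because $p(h_x)$ vanishes at distance $w$ or more.
Sum $v$ over $B$.
The same cancellation, together with \eqref{rigidity}, gives
\begin{equation*}
	k_ic_i\,\bigl(p(t_{i-1})-p(t_i)\bigr)=v(x)\,\Omega_i.
\end{equation*}
For $i=w$ the left-hand side is nonzero, so $v(x)\ne 0$.
Eliminate $\Omega_i$ and substitute $k_i'=k_if(t_i)/f(t_0)$.
\end{proof}

On the conic $K=0$, almost all of $f$ cancels from the quotient $D/f$.
To state the result, set
\begin{equation*}
	\sigma_i=\frac{t_{i-1}-t_{d-1}}{t_i-t_d} \quad (1\leqslant i\leqslant d-1), \qquad \sigma=\frac{t_{w+1}-t_{d-1}}{t_w-t_d}.
\end{equation*}
Thus $\sigma_i$ is the slope of the chord $P_iP_d$, with $s$ viewed as a function of $t$, and $\sigma$ is the slope of the chord joining $(t_{w+1},t_w)$ to $P_d$.

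\begin{prop}\label{formula}
With reference to \eqref{descendent}, we have $\sigma_1\ne\sigma$ and, for every choice of $x\in Y$,
\begin{equation*}
	\frac{\bar{c}_i}{c_i}=\frac{\sigma_i-\sigma}{\sigma_1-\sigma} \quad (1\leqslant i\leqslant w).
\end{equation*}
\end{prop}

\begin{proof}
Divide $D$ by $K$ as polynomials in $s$.
This does not raise the total degree, so the remainder is $g_1(t)s+g_0(t)$ with $\deg g_1\leqslant w^*-1$ and $\deg g_0\leqslant w^*$.
Since $p$ vanishes at $t_w,\dots,t_d$ and $K$ is symmetric, both $D$ and $K$ vanish at
\begin{equation*}
	(t_{j-1},t_j) \quad \text{and} \quad (t_j,t_{j-1}) \qquad (w<j\leqslant d).
\end{equation*}
For $w<j<d$ the remainder therefore vanishes at the two points $(t_{j-1},t_j)$ and $(t_{j+1},t_j)$, whence $g_1(t_j)=g_0(t_j)=0$.
So $g_1$ and $g_0$ are divisible by $f_0(t):=f(t)/(t-t_d)$, which has degree $w^*-1$.
It follows that
\begin{equation*}
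	D(s,t)\equiv f_0(t)N(s,t) \pmod{K},
\end{equation*}
where $N$ has total degree at most one.

Two of the common zeros listed above have not been used, namely $P_d$ and $(t_{w+1},t_w)$.
As $f_0(t_d)f_0(t_w)\ne 0$, they are zeros of $N$.
Hence $N$ is a scalar multiple of $(s-t_{d-1})-\sigma(t-t_d)$.
Evaluating at $P_i$, we get from \eqref{edge count} that
\begin{equation*}
	\frac{\bar{c}_i}{c_i}=C\,\frac{N(P_i)}{t_i-t_d}=C'(\sigma_i-\sigma) \quad (1\leqslant i\leqslant w)
\end{equation*}
for a constant $C'$.
The case $i=1$ gives $C'(\sigma_1-\sigma)=1$.
\end{proof}

\begin{rem}
This one formula takes the place of the case-by-case list of the ratios $c_i(\Gamma)/c_i(\Gamma_Y)$ in the proof of \cite[Theorem (6.3)]{Tanaka2011}.
It does not require $\Gamma_Y$ to be connected.
\end{rem}

\section{Convexity and classical parameters}\label{sec: convexity}

The equivalence of (i) and (iii) below is \cite[Theorem (6.3)]{Tanaka2011}.

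\begin{thm}\label{main}
With reference to \eqref{convention} and \eqref{descendent}, suppose $1<w<d$.
Then the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $Y$ is convex.
\item[\textup{(ii)}] There is $x\in Y$ such that $\Gamma(x)\cap\Gamma(y)\subseteq Y$ for all $y\in Y\cap\Gamma_2(x)$.
\item[\textup{(iii)}] $\Gamma$ has classical parameters with the standard ordering.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii).
If (ii) holds then $\bar{c}_2=c_2$ for this $x$, so $\sigma_2=\sigma_1$ by \eqref{formula}.
This means that $P_1,P_2,P_d$ are collinear, and (iii) follows from \eqref{three points} and \eqref{line}.

If (iii) holds then all the $P_i$ are collinear, so all the $\sigma_i$ are equal.
By \eqref{formula}, $\bar{c}_i=c_i$ for $1\leqslant i\leqslant w$ and every $x\in Y$.
Each of the numbers averaged in $\bar{c}_i$ is at most $c_i$.
Hence $\Gamma_{i-1}(x)\cap\Gamma(y)\subseteq Y$ whenever $x,y\in Y$ are at distance $i$, and (i) follows by induction on $i$.
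\end{proof}

We turn to \cite[Theorem (6.4)]{Tanaka2011}, and first spell out the ordering to which it refers.
When $\Gamma_Y$ is distance-regular, it carries the $Q$-polynomial ordering induced from $\Gamma$ \cite{BGKM}, in which the first two primitive idempotents span the same space as the restrictions of $E_0,E_1$ to $Y\times Y$.
Its dual eigenvalues are thus an affine image of $t_0,\dots,t_w$.
So the induced ordering is standard for classical parameters $(w,q,\alpha,\beta)$ exactly when
\begin{equation}\label{standard on Y}
	t_i=\xi'[w-i]+\zeta' \quad (0\leqslant i\leqslant w)
\end{equation}
for some $\xi'\ne 0$ and $\zeta'$.
The proof below uses only \eqref{standard on Y}.

\begin{thm}\label{inheritance}
With reference to \eqref{convention} and \eqref{descendent}, if $\Gamma$ has classical parameters $(d,q,\alpha,\beta)$ with the standard ordering, then $\Gamma_Y$ is distance-regular and has classical parameters $(w,q,\alpha,\beta)$ with the standard ordering.
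For $w\geqslant 3$ the converse is true as well.
\end{thm}

\begin{proof}
Assume \eqref{classical} and \eqref{standard}.
Then \eqref{standard on Y} holds, since $[d-i]=q^{d-w}[w-i]+[d-w]$.
The set $Y$ is convex, by \eqref{main} if $w>1$ and trivially if $w=1$.
So distances in $\Gamma_Y$ agree with those in $\Gamma$, and $c_i(\Gamma_Y)=c_i$ for $1\leqslant i\leqslant w$.
Let $x,y\in Y$ be at distance $i<w$, and let $b_i'=|Y\cap\Gamma_{i+1}(x)\cap\Gamma(y)|$.
By \eqref{eigenvector},
\begin{equation*}
	b_i'\delta_{i+1}-c_i\delta_i=\lambda(t_i-\bar{t}),
\end{equation*}
where the term $c_i\delta_i$ is absent for $i=0$.
Thus $b_i'$ depends only on $i$, and $\Gamma_Y$ is distance-regular.
Now $k_i'b_i'=k_{i+1}'c_{i+1}$ and $k_ib_i=k_{i+1}c_{i+1}$.
Since $t_i-t_j=\xi q^{d-j}[j-i]$, it follows that
\begin{equation*}
	\frac{b_i'}{b_i}=\frac{f(t_{i+1})}{f(t_i)}=\prod_{j=w+1}^d\frac{[j-i-1]}{[j-i]}=\frac{[w-i]}{[d-i]}=\frac{[w]-[i]}{[d]-[i]}.
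\end{equation*}
Hence $b_i'=([w]-[i])(\beta-\alpha[i])$, as required.

Conversely, let $w\geqslant 3$, and suppose $\Gamma_Y$ has classical parameters $(w,q,\alpha,\beta)$ and \eqref{standard on Y} holds.
Then $P_1,P_2,P_3$ lie on a line $s=qt+r$.
By \eqref{three points} and \eqref{line}, $\Gamma$ has classical parameters $(d,q,\alpha',\beta')$ with the standard ordering, for some $\alpha',\beta'$.
By the first part, $\Gamma_Y$ also has classical parameters $(w,q,\alpha',\beta')$.
Comparing the two expressions for each of the positive numbers $c_2(\Gamma_Y)=[2](1+\alpha)$ and $b_0(\Gamma_Y)=[w]\beta$, we conclude that $\alpha'=\alpha$ and $\beta'=\beta$.
\end{proof}

\begin{rem}
The condition on the ordering cannot be dropped from the converse.
With its usual ordering, the dual polar graph on $[^2\!A_{2d-1}(\ell)]$ has the one on $[^2\!A_{2w-1}(\ell)]$ as a descendent.
Both graphs have a second set of classical parameters, with $q=-\ell$ \cite[Corollary 6.2.2]{BCN}, but the two values of $\beta$ are different.
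\end{rem}

\end{document}
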